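\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{fact}[definition]{Fact}
\newtheorem{problem}[definition]{Problem}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\NG}{\mathcal N(G)}
\newcommand{\E}{\mathcal E}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fol}{\mathrm{Fol}}

\title{F\o lner subspaces of amenable group algebras}
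\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be an amenable group such that $\C[G]$ has no zero-divisors, and let $\K$ be a field of characteristic zero. We show that an almost invariant subspace of $\K[G]$ can be replaced by an almost invariant subset of $G$ whose cardinality is bounded by a universal polynomial in the dimension of the subspace. Up to polynomial losses, this removes orderability from Gromov's comparison of linear and combinatorial F\o lner functions. As applications, we determine the elementary amenable groups for which such a comparison holds, and we compare the F\o lner functions of groups whose Ore fields embed in one another.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a finite dimensional space of Laurent polynomials in $t$ over a field $\K$, and let $F\subseteq\Z$ be the set of degrees of its non-zero elements. Gaussian elimination gives $|F|=\dim V$. The degree of a non-zero element of $tV\cap V$ lies both in $F+1$ and in $F$, so
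$$|(F+1)\cap F|\geq \dim(tV\cap V)\,.$$
Hence, if $V$ is almost invariant under $t$, then $F$ is almost invariant under translation. Nothing is gained by using subspaces of $\K[\Z]$ instead of subsets of $\Z$.

\medskip
To formulate this for an arbitrary group $G$, consider a non-empty finite set $F\subseteq G$ and a non-zero finite dimensional subspace $V\leq\K[G]$. Their {\em defects} at $g\in G$ are
$$\partial_g(F):=1-\frac{|gF\cap F|}{|F|}\ \ \ \text{ and }\ \ \ \partial_g(V):=1-\frac{\dim(gV\cap V)}{\dim V}\,.$$
Given a non-empty finite set $S\subseteq G$ and $\varepsilon>0$, we call $F$ (or $V$) {\em $(S,\varepsilon)$-invariant} if its defect is at most $\varepsilon$ at every $g\in S$. For amenable $G$ we obtain two functions:
\begin{enumerate}[\rm --]
\item the {\em F\o lner function} $\Fol(S,\varepsilon)$, the least cardinality of an $(S,\varepsilon)$-invariant subset of $G$;
\item the {\em linear F\o lner function} $\Fol_\K(S,\varepsilon)$, the least dimension of an $(S,\varepsilon)$-invariant subspace of $\K[G]$.
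\end{enumerate}
Taking linear spans, one sees that $\Fol_\K\leq\Fol$.

\medskip
Almost invariant subspaces of algebras were studied by Elek \cite{Elek_affine} and Gromov \cite{Gromov}; see also \cite{DAdderio,Bartholdi_Hopf}. Gromov proved that $\Fol_\K=\Fol$ when $G$ is left-orderable, by the argument with leading terms given above. He also showed that the two functions can be arbitrarily far apart for groups with torsion (Example \ref{lamplighter} is the simplest instance of such a gap). Bartholdi \cite{Bartholdi} proved, for every group and every field, that almost invariant subspaces give rise to almost invariant subsets. His subsets are found inside the support of $V$, and their size is not bounded in terms of $\dim V$. These results leave open the following problem.

\medskip\noindent
{\bf Linear Isoperimetry Problem.}
{\em Let $G$ be a torsion-free amenable group. Is the F\o lner function of $G$ controlled by the linear F\o lner function of $\K[G]$?}

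\medskip
Orderability is a serious restriction here, since a left-orderable amenable group is locally indicable \cite{Morris}. Indeed, there are torsion-free solvable groups with no left-orderable subgroup of finite index (Example \ref{HW}). Our main result replaces the order by the absence of zero-divisors.

\medskip\noindent
{\bf Theorem A.} {\em Let $G$ be an amenable group such that $\C[G]$ is a domain, and let $\K$ be a field of characteristic zero. Then, for every non-empty finite set $S\subseteq G$ and all $\varepsilon,\eta>0$,
\begin{enumerate}[\rm (1)]
\item $\Fol(S,6\sqrt\varepsilon)\leq 24\,\Fol_\K(S,\varepsilon)^3$;
\item $\Fol\big(S,\,2|S|\sqrt{(1+1/\eta)\varepsilon}\,\big)\leq 4\,\Fol_\K(S,\varepsilon)^{1+\eta}$.
\end{enumerate}}

\medskip
If $S$ is a fixed generating set and we write $\Fol(n)$ and $\Fol_\K(n)$ for the values at $\varepsilon=1/n$, then part (2) gives
\begin{equation}\label{one_variable}
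\Fol_\K(n)\leq\Fol(n)\leq4\,\Fol_\K(cn^2)^{1+\eta}\,,\ \ \ \text{ where }c=4|S|^2(1+1/\eta)\,.
\end{equation}
The hypothesis on $\C[G]$ holds for all torsion-free elementary amenable groups \cite{KLM}, and it is what the Zero-Divisors Conjecture over $\C$ predicts for all torsion-free amenable groups. For elementary amenable groups we also obtain a converse: in characteristic zero, an inequality like (1) holds if and only if the finite subgroups have bounded order (Theorem \ref{elementary}).

Theorem A answers the above problem for these groups in characteristic zero, with polynomial losses. It does not settle the strongest form of the problem, which asks for $\Fol(n)\leq c\,\Fol_\K(cn)$, and our method does not apply in positive characteristic (see Problem \ref{problem}).

\medskip
Here is the idea of the proof. Multiplying $V$ on the right changes neither its dimension nor its defects, but it can enlarge the support at will. So we should not look for $F$ in the support of $V$ itself, and we begin by choosing a good right multiple of $V$. After reducing to $\K=\C$, we find an invertible element $u$ of the group von Neumann algebra such that $Vu$ has an orthonormal basis $w_1,\dots,w_N$ for which the norm of $\sum_iw_i^*w_i$ is close to $N$, the least possible value. This is a version of the scaling arguments of Forster \cite{Forster} and Gurvits \cite{Gurvits}. Next, following Bekka \cite{Bekka} and Lubotzky and Zelmanov \cite{LZ}, we regard the projection onto $Vu$ as an almost invariant Hilbert--Schmidt operator. Thanks to the choice of $u$, the corresponding positive definite function on $G$ is summable, with sum at most about $N$. This bounds from below the return probabilities of random walks on $G$. Finally, a small almost invariant set is obtained as a level set of the heat kernel.

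\medskip
Zero-divisors only matter in the first step, and their effect can be measured by the von Neumann rank $\rk\colon\C[G]\to[0,1]$. We set
$$\delta(V):=\inf\{\rk(v):0\neq v\in V\}\ \ \ \text{ and }\ \ \ M(V):=\dim V/\delta(V)\,.$$
The above strategy then proves a statement with no hypothesis on the group.

\medskip\noindent
{\bf Theorem B.} {\em Let $G$ be a group, let $\nu$ be a probability measure on $G$ and let $\varepsilon,\eta>0$. If $V\leq\C[G]$ is a non-zero finite dimensional subspace with $\sum_g\nu(g)\partial_g(V)\leq\varepsilon$, then there is a non-empty finite set $F\subseteq G$ such that
$$|F|\leq4\,M(V)^{1+\eta}\ \ \ \text{ and }\ \ \ \sum_{g\in G}\nu(g)\partial_g(F)\leq2\sqrt{(1+1/\eta)\varepsilon}\,.$$}

Thus, up to polynomial losses, elements of small rank are the only reason why a subspace of $\C[G]$ can do better than a subset of $G$.

\medskip
Section \ref{prelim} contains the preliminaries. The element $u$ is constructed in Section \ref{balanced}. Theorem B is proved in Section \ref{level_sets} and Theorem A in Section \ref{uniform}. Section \ref{applications} contains the applications to elementary amenable groups and to Ore fields.

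\section{Defects and ranks}\label{prelim}

Throughout the paper $G$ is a discrete group with identity element $e$. Subsets and subspaces whose defects are considered are always non-empty and finite, respectively non-zero and finite dimensional.

\subsection{Almost invariant subspaces}

Given a probability measure $\nu$ on $G$, we write $\partial_\nu:=\sum_g\nu(g)\partial_g$. Both for subsets and for subspaces we have
\begin{equation}\label{triangle}
\partial_{g^{-1}}=\partial_g\ \ \ \text{ and }\ \ \ \partial_{gh}\leq\partial_g+\partial_h\,.
\end{equation}
For the inequality, notice that $ghV\cap gV$ and $gV\cap V$ are subspaces of $gV$ of relative codimensions $\partial_h(V)$ and $\partial_g(V)$, and that their intersection lies in $ghV\cap V$. By the equality, $\partial_\nu$ does not change if $\nu$ is replaced by the {\em symmetric} measure $g\mapsto(\nu(g)+\nu(g^{-1}))/2$.

The next lemma allows us to work over the complex numbers.

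\begin{lemma}\label{field}
Let $\K$ be a field of characteristic zero and let $V\leq\K[G]$. Then there is $V'\leq\C[G]$ such that $\dim V'=\dim V$ and $\partial_g(V')=\partial_g(V)$ for all $g\in G$.
\end{lemma}
\begin{proof}
The coefficients of a basis of $V$ lie in a finitely generated subfield $\K_0$ of $\K$. Embed $\K_0$ in $\C$ and let $V'$ be the complex span of the image of the basis. The numbers $\dim V$ and $\dim(gV+V)$ are ranks of matrices over $\K_0$, and these do not change under field extensions.
\end{proof}

\subsection{The von Neumann rank}

We regard the group von Neumann algebra $\NG$ as a space of functions, $\C[G]\subseteq\NG\subseteq\ell^2(G)$, multiplied by convolution. Its faithful trace is $\tau(a)=a(e)$, and $\langle a,b\rangle=\tau(b^*a)$. We refer to \cite{Luck} for background.

\begin{definition}
The {\em rank} of $a\in\NG$ is $\rk(a):=\tau(q)$, where $q$ is the support projection of $a^*a$, that is, the smallest projection in $\NG$ with $aq=a$.
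\end{definition}

For $s>0$ let $h_s(t):=t/(s+t)$. By the spectral theorem, $\tau(h_s(a^*a))$ increases to $\rk(a)$ as $s$ decreases to $0$. We need a uniform version of this fact on finite dimensional subspaces.

\begin{lemma}\label{dini}
Let $V\leq\C[G]$. Then $0<\delta(V)\leq 1$ and, for every $\theta<\delta(V)$, there is $s>0$ such that $\tau(h_s(v^*v))>\theta$ for all $v\in V$ with $\|v\|_2=1$.
\end{lemma}
\begin{proof}
For each $s$, the function $v\mapsto\tau(h_s(v^*v))$ is continuous and positive on the unit sphere of $V$, which is compact. It is bounded above by $\rk(v)\leq1$, so $0<\delta(V)\leq1$. The open sets on which these functions exceed $\theta$ increase as $s$ decreases, and they cover the sphere. Hence one of them is the whole sphere.
\end{proof}

In particular, $1\leq M(V)<\infty$. The following lemma is due to Elek \cite{Elek_analytic}; we include the short proof.

\begin{lemma}\label{full_rank}
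If $G$ is amenable and $\C[G]$ is a domain, then $\rk(a)=1$ for all $0\neq a\in\C[G]$. Hence $M(V)=\dim V$ for all $V\leq\C[G]$.
\end{lemma}
\begin{proof}
Let $E$ be the support of the function $a$, let $q$ be the support projection of $a^*a$, and let $\Pi$ be the projection $\xi\mapsto\xi q$ of $\ell^2(G)$. All the diagonal entries of $\Pi$ are equal to $\tau(q)$. Given a finite set $F\subseteq G$, the space $\C[F]a$ has dimension $|F|$, lies in $\ell^2(FE)$ and is fixed pointwise by $\Pi$. Taking the trace of the compression of $\Pi$ to $\ell^2(FE)$, we get $|F|\leq\tau(q)|FE|$. By amenability, $|FE|/|F|$ can be made arbitrarily close to $1$.
\end{proof}

For groups with torsion we use Linnell's solution of the Atiyah Conjecture in the elementary amenable case.

\begin{fact}\label{linnell}{\rm (\cite{Linnell}, see also \cite[Theorem 10.19]{Luck})}
Let $G$ be an elementary amenable group and suppose that the orders of its finite subgroups all divide a positive integer $\ell$. Then $\ell\cdot\rk(a)\in\Z$ for all $a\in\C[G]$.
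\end{fact}

\subsection{Examples}

\begin{example}\label{lamplighter}
Let $G=(\Z/2\Z)\wr\Z$, with lamp generator $a$ and shift $t$, and let $S=\{a,t\}$. Let $\sigma$ be the sum of the $2^n$ elements of the subgroup $\langle t^{-j}at^j:0\leq j<n\rangle$, and let $V$ be the span of the elements $t^j\sigma$ with $0\leq j<n$. Each of them is fixed by $a$, so $V$ is $(S,1/n)$-invariant and $\Fol_\C(n)\leq n$. The F\o lner function of $G$ is known to be exponential, so \eqref{one_variable} fails. This is consistent with Theorem B: the elements of $V$ have rank at most $\rk(\sigma)=2^{-n}$, whence $M(V)\geq n2^n$.
\end{example}

\begin{example}\label{HW}
Let $H$ be the Hantzsche--Wendt group, which is torsion-free, solvable and not left-orderable. The group $G=H\wr\Z$ is finitely generated, torsion-free and solvable, so Theorem A applies to it. Consider a finite quotient of $G$, of exponent $m$. The diagonal copy of $H$ in the coordinates $0,m,\dots,(m-1)m$ is mapped to $m$-th powers, so it lies in the kernel. Thus no subgroup of finite index in $G$ is left-orderable.
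\end{example}

\section{Balanced subspaces}\label{balanced}

In this section we fix a subspace $V\leq\C[G]$ of dimension $N$ and a real number $B>M(V)$.

\subsection{Scaling on the right}

If $w_1,\dots,w_N\in\NG$ are orthonormal, then $\sum_iw_i^*w_i$ has trace $N$, but its norm can be arbitrarily large. The following proposition corrects this by a right multiplication.

\begin{proposition}\label{scaling}
There are a basis $v_1,\dots,v_N$ of $V$ and an invertible $u\in\NG$ such that the elements $w_i:=v_iu$ are orthonormal in $\ell^2(G)$ and $\sum_{i=1}^Nw_i^*w_i\leq B$.
\end{proposition}
\begin{proof}
Given an ordered basis $\mathbf v=(v_1,\dots,v_N)$ of $V$, let $\Gamma(\mathbf v)$ be its Gram matrix and let $x(\mathbf v):=\sum_iv_i^*v_i$. We minimize the continuous function
$$\Psi(\mathbf v):=B\,\tau\big(\log(1+x(\mathbf v))\big)-\log\det\Gamma(\mathbf v)\,.$$

We first show that the minimum is attained. Choose $\theta$ with $N/B<\theta<\delta(V)$, and let $s$ be given by Lemma \ref{dini}. For $\lambda,t\geq0$ we have $\lambda t=h_s(t)\cdot\lambda(s+t)$ and $0\leq h_s(t)\leq1$. By the concavity of the logarithm,
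\begin{equation}\label{concave}
\log(1+\lambda t)\geq h_s(t)\log(1+\lambda(s+t))\geq h_s(t)\log(1+\lambda s)\,.
\end{equation}
Let $\lambda_1\geq\dots\geq\lambda_N>0$ be the eigenvalues of $\Gamma(\mathbf v)$. A unitary change of basis affects neither these numbers nor $x(\mathbf v)$. So, to estimate $\Psi(\mathbf v)$, we may suppose that $v_1=\sqrt{\lambda_1}\,v$ with $\|v\|_2=1$, and then $x(\mathbf v)\geq\lambda_1v^*v$. By the operator monotonicity of the logarithm, by \eqref{concave} and by the choice of $s$,
$$\Psi(\mathbf v)\geq B\theta\log(1+\lambda_1s)-\sum_{i=1}^N\log\lambda_i\geq B\theta\log(1+\lambda_1s)-N\log\lambda_1\,.$$
Since $B\theta>N$, the last expression shows that $\lambda_1$ is bounded above on each set $\{\Psi\leq c\}$. The middle expression then shows that $\lambda_N$ is bounded away from $0$ on that set. Hence these sets are compact, and $\Psi$ has a minimum.

Let $\mathbf v$ be a point of minimum and let $x:=x(\mathbf v)$. Given a Hermitian $N\times N$ matrix $A$ and $t\in\R$, consider the basis $\mathbf v(t)$ with $v_i(t):=\sum_j\exp(tA)_{ij}v_j$. Then
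$$x(\mathbf v(t))=\sum_{j,k}\exp(2tA)_{jk}\,v_j^*v_k\ \ \ \text{ and }\ \ \ \det\Gamma(\mathbf v(t))=\exp(2t\,\Tr A)\det\Gamma(\mathbf v)\,.$$
For a smooth path $y(t)$ of positive invertible elements, the derivative of $\tau(\log y)$ is $\tau(y^{-1}y')$. So the vanishing of the derivative of $\Psi(\mathbf v(t))$ at $t=0$ reads
$$B\sum_{j,k}A_{jk}\,\tau\big((1+x)^{-1}v_j^*v_k\big)=\Tr A\,.$$
Hermitian matrices span all complex matrices, so $B\,\tau((1+x)^{-1}v_j^*v_k)$ is $1$ for $j=k$ and $0$ otherwise. Letting $u:=\sqrt B\,(1+x)^{-1/2}$, this says that the elements $w_i=v_iu$ are orthonormal. Finally,
\begin{equation*}\sum_{i=1}^Nw_i^*w_i=uxu=Bx(1+x)^{-1}\leq B\,.\qedhere\end{equation*}
\end{proof}

\subsection{A summable positive definite function}

\begin{proposition}\label{phi}
There are a unitary representation $\pi$ of $G$ and a unit vector $\xi$ such that the function $\varphi(g):=\langle\pi(g)\xi,\xi\rangle$ is real and has the following properties:
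\begin{enumerate}[\rm (1)]
\item $\varphi(g)\geq1-\partial_g(V)\geq0$ for all $g\in G$;
\item $\sum_{g\in G}\varphi(g)\leq B$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $u$ and $w_1,\dots,w_N$ be as in Proposition \ref{scaling}, let $W:=Vu\leq\ell^2(G)$, and denote by $P_U$ the orthogonal projection onto a finite dimensional subspace $U$. Let $\pi$ be the representation of $G$ on the Hilbert--Schmidt operators of $\ell^2(G)$ given by conjugation with left translations, and let $\xi:=P_W/\sqrt N$. Then
$$\varphi(g)=\frac1N\Tr(P_{gW}P_W)=\frac1N\sum_{i,j}|\langle gw_i,w_j\rangle|^2\,.$$

\noindent(1) As $P_{gW}\geq P_{gW\cap W}$, we have $\Tr(P_{gW}P_W)\geq\Tr(P_{gW\cap W}P_W)=\dim(gW\cap W)$. Right multiplication by $u$ is injective and commutes with left translations, so $\dim(gW\cap W)=\dim(gV\cap V)$.

\smallskip\noindent(2) The number $\langle gw_i,w_j\rangle=\tau(gw_iw_j^*)$ is the value of $w_iw_j^*$ at $g^{-1}$. Let $y:=\sum_iw_i^*w_i$, so that $0\leq y\leq B$ and $\tau(y)=N$. Then
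\begin{equation*}N\sum_{g\in G}\varphi(g)=\sum_{i,j}\|w_iw_j^*\|_2^2=\sum_{i,j}\tau(w_j^*w_jw_i^*w_i)=\tau(y^2)\leq B\tau(y)=BN\,.\qedhere\end{equation*}
\end{proof}

Summing (1) over $S$ and letting $B$ tend to $M(V)$, we obtain:

\begin{corollary}\label{size_S}
If $V$ is $(S,1/2)$-invariant, then $|S|\leq2M(V)$.
\end{corollary}

\section{From subspaces to subsets}

\subsection{Return probabilities}

Given a symmetric probability measure $\nu$ on $G$ and $t\geq0$, the {\em heat kernel} is the symmetric probability measure
$$p_t:=\exp(-t(1-\nu))=\exp(-t)\sum_{k\geq0}\frac{t^k}{k!}\nu^{*k}\,.$$
Since $p_t=p_{t/2}*p_{t/2}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{max_at_e}
p_t(g)\leq\|p_{t/2}\|_2^2=p_t(e)\ \ \ \text{ for all }g\in G\,.
\end{equation}
It is classical that $p_t(e)\geq\exp(-t\partial_\nu(F))/|F|$ for every subset $F$. The same bound holds for subspaces, with no loss in the constants.

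\begin{proposition}\label{return}
Let $V\leq\C[G]$ and let $\nu$ be a symmetric probability measure on $G$. Then
$$p_t(e)\geq\frac{\exp(-t\partial_\nu(V))}{M(V)}\ \ \ \text{ for all }t\geq0\,.$$
\end{proposition}
\begin{proof}
Let $B>M(V)$ and let $\pi$, $\xi$ and $\varphi$ be as in Proposition \ref{phi}. The operator $\Delta:=1-\pi(\nu)$ is self-adjoint, and $\langle\Delta\xi,\xi\rangle=\sum_g\nu(g)(1-\varphi(g))\leq\partial_\nu(V)$. Using \eqref{max_at_e}, and then Jensen's inequality for the spectral measure of $\Delta$ at $\xi$, we get
$$B\,p_t(e)\geq\sum_{g\in G}p_t(g)\varphi(g)=\langle\exp(-t\Delta)\xi,\xi\rangle\geq\exp(-t\langle\Delta\xi,\xi\rangle)\geq\exp(-t\partial_\nu(V))\,.$$
Now let $B$ tend to $M(V)$.
\end{proof}

\subsection{Level sets of the heat kernel}\label{level_sets}

The passage from return probabilities to subsets follows known lines. The choice of time in the next proof comes from the work of Arora, Barak and Steurer \cite{ABS} on small sets in finite graphs. The truncation is the one used for Nash inequalities \cite{Grigoryan,Coulhon}, and the last step is the proof of Cheeger's inequality.

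\begin{lemma}\label{rounding}
Let $\nu$ be a symmetric probability measure on $G$, let $M\geq1$ and let $\varepsilon,\eta>0$. If $p_t(e)\geq\exp(-t\varepsilon)/M$ for all $t\geq0$, then there is $F\subseteq G$ such that $|F|\leq4M^{1+\eta}$ and $\partial_\nu(F)\leq2\sqrt{(1+1/\eta)\varepsilon}$.
\end{lemma}
\begin{proof}
Since $|F|$ is an integer, we may increase $M$ slightly and suppose that $M>1$. Let $\kappa:=(1+1/\eta)\varepsilon$. By the spectral theorem, $a(t):=p_t(e)$ is the Laplace transform of a probability measure on $[0,2]$. So $\log a$ is convex and vanishes at $0$. At $t:=\eta\log(M)/\varepsilon$ we therefore have
$$a(t)\geq M^{-1-\eta}\ \ \ \text{ and }\ \ \ -\frac{a'(t)}{a(t)}\leq-\frac{\log a(t)}t\leq\kappa\,.$$
For a real function $f\in\ell^2(G)$ consider the Dirichlet form
$$\E(f):=\langle f-\nu*f,f\rangle=\frac12\sum_{g\in G}\nu(g)\|gf-f\|_2^2\,.$$
Write $\alpha:=a(t)$ and $p:=p_{t/2}$. Then $\|p\|_1=1$, $\|p\|_2^2=\alpha$ and $\E(p)=-a'(t)\leq\kappa\alpha$. The function $f:=\max\{p-\alpha/4,0\}$ has the following properties:
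\begin{enumerate}[\rm (a)]
\item its support has at most $4/\alpha\leq4M^{1+\eta}$ elements, as $\|p\|_1=1$;
\item $\|f\|_2^2\geq\alpha/2$, as $f(g)^2\geq p(g)^2-\alpha p(g)/2$ for all $g\in G$;
\item $\E(f)\leq\E(p)\leq2\kappa\|f\|_2^2$, by (b) and because truncation does not increase differences.
\end{enumerate}
Let $\psi$ be the pointwise square of $f$. By the Cauchy--Schwarz inequality and (c),
$$\sum_{g\in G}\nu(g)\|g\psi-\psi\|_1\leq2\|f\|_2\sum_{g\in G}\nu(g)\|gf-f\|_2\leq2\|f\|_2\sqrt{2\E(f)}\leq4\sqrt\kappa\,\|\psi\|_1\,.$$
For $0<r<\max\psi$ let $F_r:=\{g\in G:\psi(g)>r\}$. Then
$$\|\psi\|_1=\int|F_r|\,dr\ \ \ \text{ and }\ \ \ \|g\psi-\psi\|_1=\int2\,\partial_g(F_r)|F_r|\,dr\,.$$
Hence $\partial_\nu(F_r)\leq2\sqrt\kappa$ for some $r$, and $|F_r|\leq4M^{1+\eta}$ by (a).
\end{proof}

\begin{proof}[Proof of Theorem B]
By \eqref{triangle} we may suppose that $\nu$ is symmetric. By Proposition \ref{return}, the hypothesis of Lemma \ref{rounding} holds with $M=M(V)$.
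\end{proof}

\subsection{Bounds that do not depend on $S$}\label{uniform}

Theorem B bounds an average of defects. Since it applies to every measure, we can also bound their maximum without losing a factor $|S|$.

\begin{proposition}\label{minimax}
Let $G$ be an infinite group and let $V\leq\C[G]$ be $(S,\varepsilon)$-invariant. Then there is an $(S,6\sqrt\varepsilon)$-invariant set $F\subseteq G$ with $|F|\leq24\,M(V)^3$.
\end{proposition}
\begin{proof}
Write $M:=M(V)$. If $\varepsilon>1/2$, then $6\sqrt\varepsilon>1$ and we can take $F=\{e\}$. So suppose that $\varepsilon\leq1/2$. Then $|S|+1\leq3M$ by Corollary \ref{size_S}.

Let $X\subseteq\R^S$ be the set of vectors $(\partial_g(F))_{g\in S}$ with $|F|\leq4M^2$. It is finite, since the coordinates are fractions in $[0,1]$ with bounded denominators. By Theorem B with $\eta=1$, for every probability measure $\nu$ on $S$ some vector in $X$ has $\nu$-average at most $\sqrt{8\varepsilon}$. By the minimax theorem, some point in the convex hull of $X$ has all its coordinates at most $\sqrt{8\varepsilon}$. By Carath\'eodory's theorem there are, therefore, sets $F_1,\dots,F_k$ with $k\leq|S|+1$ and $|F_j|\leq4M^2$, and weights $\alpha_j\geq0$ with sum $1$, such that
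$$\sum_{j=1}^k\alpha_j\partial_g(F_j)\leq\sqrt{8\varepsilon}\ \ \ \text{ for all }g\in S\,.$$
Let $L:=8kM^2\leq24M^3$ and $n_j:=\lfloor L\alpha_j/|F_j|\rfloor$. As $G$ is infinite, we can choose $n_j$ right translates of each $F_j$ so that all the chosen sets are pairwise disjoint. Their union $F$ satisfies
$$L\geq|F|\geq L-\sum_{j=1}^k|F_j|\geq L/2\,.$$
Right translations do not change defects. Hence, for all $g\in S$,
\begin{equation*}|gF\setminus F|\leq\sum_{j=1}^kn_j|F_j|\,\partial_g(F_j)\leq L\sqrt{8\varepsilon}\leq2\sqrt{8\varepsilon}\,|F|\leq6\sqrt\varepsilon\,|F|\,.\qedhere\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem A]
As $\C[G]$ is a domain, $G$ is either trivial or infinite, and in the first case there is nothing to prove. By Lemmas \ref{field} and \ref{full_rank}, there is an $(S,\varepsilon)$-invariant subspace $V\leq\C[G]$ with $M(V)=\dim V=\Fol_\K(S,\varepsilon)$. Part (1) follows from Proposition \ref{minimax}. For part (2), apply Theorem B to the uniform measure $\nu$ on $S$, and notice that $\partial_g(F)\leq|S|\,\partial_\nu(F)$ for all $g\in S$.
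\end{proof}

Since part (1) is uniform in $S$, the square in \eqref{one_variable} disappears if the invariance of a set is measured on balls. Let $S^{\leq r}$ be the set of products of at most $r$ elements of $S\cup S^{-1}$.

\begin{corollary}
Under the hypotheses of Theorem A, $\Fol(S^{\leq r},1/2)\leq24\,\Fol_\K(S,1/(144r))^3$ for every positive integer $r$.
\end{corollary}
\begin{proof}
By \eqref{triangle}, an $(S,1/(144r))$-invariant subspace is $(S^{\leq r},1/144)$-invariant. Now apply Theorem A(1).
\end{proof}

\section{Applications}\label{applications}

\subsection{Elementary amenable groups}

For elementary amenable groups there is a dichotomy. Either the linear F\o lner function bounds the F\o lner function polynomially and uniformly in $S$, or there is no uniform bound at all.

\begin{theorem}\label{elementary}
Let $G$ be an elementary amenable group and let $\K$ be a field of characteristic zero. The following are equivalent:
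\begin{enumerate}[\rm (1)]
\item the finite subgroups of $G$ have bounded order;
\item there is $c>0$ such that $\Fol(S,6\sqrt\varepsilon)\leq c\,\Fol_\K(S,\varepsilon)^3$ for all $S$ and all $\varepsilon>0$;
\item there are $\varepsilon>0$ and a function $\Phi\colon\N\to\R$ such that $\Fol(S,1/2)\leq\Phi(\Fol_\K(S,\varepsilon))$ for all $S$.
\end{enumerate}
In {\rm (2)} one can take $c=24\ell^3$, where $\ell$ is the least common multiple of the orders of the finite subgroups.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). If $G$ is finite, then $G$ itself is an invariant set with $\ell$ elements. Suppose that $G$ is infinite. By Fact \ref{linnell}, $M(V)\leq\ell\dim V$ for every $V\leq\C[G]$. We conclude by Lemma \ref{field} and Proposition \ref{minimax}.

\smallskip\noindent
(2)$\Rightarrow$(3). Take $\varepsilon=1/144$.

\smallskip\noindent
(3)$\Rightarrow$(1). Let $H\leq G$ be a finite subgroup. The sum of its elements spans an $H$-invariant line, so $\Fol_\K(H,\varepsilon)=1$. If $F$ is $(H,1/2)$-invariant, then
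$$|H|\,|F|/2\leq\sum_{g\in G}|gF\cap F|=|F|^2\,.$$
Thus $|H|\leq2\,\Fol(H,1/2)\leq2\Phi(1)$.
\end{proof}

\subsection{Ore fields}

If $G$ is amenable and $\C[G]$ is a domain, then $\C[G]$ is a left and right Ore domain (see \cite[Example 8.16]{Luck}). We denote its skew field of fractions by $D(G)$. It is known that almost invariant subspaces pass to Ore localizations and to skew subfields \cite{Zhang,Elek_skew,DAdderio}. Combining those arguments with Theorem B, we show that $D(G)$ determines the F\o lner function of $G$ up to the losses in \eqref{one_variable}. We write $\Fol^G(n)$ for the F\o lner function of $G$ with respect to a fixed finite generating set.

\begin{corollary}
Let $G$ and $H$ be finitely generated amenable groups. Suppose that $\C[G]$ is a domain and that $\C[H]$ embeds in $D(G)$ as a $\C$-algebra. Then, for every $\eta>0$, there is $c>0$ such that
$$\Fol^H(n)\leq4\,\Fol^G(cn^2)^{1+\eta}\ \ \ \text{ for all }n\geq1\,.$$
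\end{corollary}
\begin{proof}
Let $S$ and $T$ be the generating sets of $G$ and $H$, and let $\nu$ be the uniform measure on $T$. Write the elements $h\in T$ with a common denominator, $h=a_hb^{-1}$ with $a_h,b\in\C[G]$. Choose $r\geq1$ such that $E:=S^{\leq r}$ contains the supports of $b$ and of all the $a_h$.

Let $F\subseteq G$ be an $(S,\varepsilon)$-invariant set of least cardinality and let $\varepsilon':=r|E|\varepsilon$. By \eqref{triangle}, $|EF|\leq(1+\varepsilon')|F|$. The spaces $U:=b\,\C[F]$ and $hU=a_h\C[F]$ have dimension $|F|$ and lie in $\C[EF]$. Hence
$$\dim(hU\cap U)\geq(1-\varepsilon')\dim U\ \ \ \text{ for all }h\in T\,.$$
The embedding of the Ore domain $\C[H]$ extends to $D(H)$. Let $0=D_0\leq D_1\leq\dots\leq D_k$ be a complete flag in the left $D(H)$-span of $U$. For a complex subspace $Y\leq D_k$, denote by $Y_j$ the image of $Y\cap D_j$ in $D_j/D_{j-1}\cong D(H)$. Then $\dim Y=\sum_j\dim Y_j$ and $(hU\cap U)_j\leq hU_j\cap U_j$. So, for some $j$ with $U_j\neq0$,
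$$\sum_{h\in T}\nu(h)\dim(hU_j\cap U_j)\geq(1-\varepsilon')\dim U_j\,.$$
Multiplying $U_j$ on the right by a common denominator, we obtain $V\leq\C[H]$ with $\dim V\leq|F|$ and $\partial_\nu(V)\leq\varepsilon'$. By Lemma \ref{full_rank} and Theorem B, $H$ has a $\big(T,2|T|\sqrt{(1+1/\eta)\varepsilon'}\big)$-invariant subset with at most $4|F|^{1+\eta}$ elements. It remains to take $c=4r|E||T|^2(1+1/\eta)$ and $\varepsilon=1/(cn^2)$.
\end{proof}

Both losses in \eqref{one_variable} arise in Lemma \ref{rounding}, while characteristic zero is needed for the Hilbert space methods of Section \ref{balanced}. We do not know whether any of these restrictions is necessary.

\begin{problem}\label{problem}
Let $G$ be a finitely generated amenable group and let $\K$ be a field such that $\K[G]$ is a domain. Is there a constant $c$ such that $\Fol(n)\leq c\,\Fol_\K(cn)$ for all $n$? Does at least \eqref{one_variable} hold, for some $c$, when $\K$ has positive characteristic?
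\end{problem}

\end{document}
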